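\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DSC}{\textsf{DSC}}
\newcommand{\DOV}{\textsf{DOV}}
\newcommand{\OMv}{\textsf{OMv}}
\newcommand{\OuMv}{\textsf{OuMv}}
\newcommand{\val}{\operatorname{val}}

\title{Nearly-Optimal Dynamic Skyline Counting and Hypervolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
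The number of \emph{skyline} (i.e., undominated) points of a set and the volume they dominate are standard summaries of multi-criteria data. In three dimensions, the best known time to maintain either one under insertions and deletions is about $n^{2/3}$, while the conditional lower bound is $n^{1/2-o(1)}$. For the skyline count, a polynomial gap also remains in every higher dimension. We close these gaps with deterministic data structures.

For Dynamic Skyline Count (\DSC) in any fixed dimension $d\ge3$, we achieve $\Ot(n^{1-1/\lceil d/2\rceil})$ worst-case time per operation when $d$ is odd, and $O(n^{1-1/\lceil d/2\rceil+\eps})$ amortized time, for any $\eps>0$, when $d$ is even. The exponent is optimal for every $d$ under the $\OuMv_k$ hypothesis. For Dynamic Orthant Volume (\DOV), which asks for the volume covered by three-dimensional orthants inside a query box, we achieve worst-case query time $\Ot(n^\alpha)$ and update time $\Ot(n^{1-\alpha})$ for any $\alpha\in[0,1]$. Under the \OMv{} conjecture, this trade-off has no polynomial improvement. In particular, the hypervolume indicator and the volume of a union of congruent cubes in three dimensions can be maintained in $\Ot(\sqrt n)$ time. Both data structures adapt the heavy and light colors that Zhou et al.\ used for Dynamic Subtree Mode.
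\end{abstract}

\section{Introduction}\label{sec:intro}

When options are scored on several criteria, attention goes to those that no other option beats. A point $p$ \emph{dominates} a point $q\ne p$ if $p_i\ge q_i$ for all $i$, and the undominated points of a set form its \emph{skyline}~\cite{BKS01}. A skyline can be large, so it is often summarized by one number. For example, a database reports how many products are undominated in price, rating and delivery time, and a multi-objective optimizer measures its progress by the volume that its solutions dominate, called the \emph{hypervolume indicator}~\cite{GFP21}.

In the \emph{static} setting, the skyline in any fixed dimension and the hypervolume in three dimensions take near-linear time~\cite{KLP75,GFP21}. The \emph{dynamic} setting is harder, as one deletion can expose almost all the other points. Tight bounds in three or more dimensions have been known only in the \emph{semi-online} model, where each insertion announces when the object will be deleted~\cite{Cha03,JX22}. We study two problems without this advance knowledge.

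\subsection{The Dynamic Skyline Count}

\begin{problem}[Dynamic Skyline Count (\DSC)]
For a constant $d$, maintain a set $P$ of at most $n$ points in $d$ dimensions under:
\begin{itemize}
\item[$\triangleright$] \textbf{Query.} Return the number of skyline points of $P$.
\item[$\triangleright$] \textbf{Update.} Insert or delete a point.
\end{itemize}
\end{problem}

\noindent\textbf{Motivation.} For $d=2$, polylogarithmic time suffices~\cite{OvL81}. For $d=3$, Chan~\cite{Cha20} obtained amortized time about $n^{2/3}$. For odd $d=2k-1$, Jin and Xu~\cite{JX22} proved a conditional lower bound of $n^{1-1/k-o(1)}$ and matched it in the semi-online model. They noted the lack of a nontrivial fully dynamic bound for $d>3$. Two questions follow:
\begin{itemize}
\item[\textbf{(Q1)}] \emph{Can the lower bound be matched when deletions are not announced?}
\item[\textbf{(Q2)}] \emph{What is the right exponent in even dimensions?}
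\end{itemize}

\subsection{The Dynamic Orthant Volume}

An \emph{orthant} in three dimensions is a product of three half-lines, each pointing in either direction. All boxes and cubes in this paper are axis-parallel.

\begin{problem}[Dynamic Orthant Volume (\DOV)]
Maintain a multiset $P$ of at most $n$ orthants in three dimensions under:
\begin{itemize}
\item[$\triangleright$] \textbf{Query.} Given a box $X$, return the volume of $X\cap\bigcup P$.
\item[$\triangleright$] \textbf{Update.} Insert or delete an orthant.
\end{itemize}
\end{problem}

\noindent\textbf{Motivation.} \DOV{} captures both the hypervolume indicator and Klee's measure problem for congruent (``unit'') cubes, which asks for the volume of their union. Both take about $\sqrt n$ time per semi-online update~\cite{Cha03}, and $\sqrt n$ is also the known lower bound~\cite{DI22,JX22}. The fully dynamic upper bound for the hypervolume is about $n^{2/3}$~\cite{Cha20}. This leaves a third question:
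\begin{itemize}
\item[\textbf{(Q3)}] \emph{Can these volumes be maintained in $\Ot(\sqrt n)$ time under arbitrary updates?}
\end{itemize}

\subsection{Contributions}

Our starting point is the Dynamic Subtree Mode data structure of Zhou et al.~\cite{ZBC26}. It divides the leaf colors of a tree by frequency. Light colors are repaired during updates, at a cost linear in their frequency, and the few heavy colors are examined during queries. Our inputs have no colors, so we supply them. A color will be a dyadic region together with the objects that span it, and its frequency will be the number of stored records that depend on it. A single orthant can then stand in for an entire heavy color at query time. Table~\ref{tab:results} summarizes the results, all of which are deterministic.

\begin{table}[ht]
\centering\small
\caption{Time per operation, ignoring polylogarithmic and $n^{\eps}$ factors. The lower bounds are conditional.}\label{tab:results}
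\medskip
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Earlier bound & This paper & Lower bound\\
\midrule
\DSC, $d=3$ & $n^{2/3}$ \cite{Cha20} & $n^{1/2}$ & $n^{1/2}$ \cite{DI22,JX22}\\
\DSC, $d\ge4$ & $n^{1-1/d}$ via \cite{YHS11} & $n^{1-1/\lceil d/2\rceil}$ & $n^{1-1/\lceil d/2\rceil}$ \cite{JX22}\\
Hypervolume, $d=3$ & $n^{2/3}$ \cite{Cha20} & $n^{1/2}$ & $n^{1/2}$ \cite{DI22,JX22}\\
Congruent cubes, $d=3$ & $n^{1/2}$, semi-online only \cite{Cha03} & $n^{1/2}$ & $n^{1/2}$ \cite{JX22}\\
\bottomrule
\end{tabular}
\end{table}

\noindent\textbf{1.} \emph{Optimal \DSC{} in Odd Dimensions.} For $d=2k-1$, we obtain $\Ot(n^{1-1/k})$ worst-case time per operation in $\Ot(n)$ space. This answers Q1. See Section~\ref{sec:odd}.

\smallskip
\noindent\textbf{2.} \emph{The Optimal Exponent in Even Dimensions.} For $d=2k$, we obtain $O(n^{1-1/k+\eps})$ amortized time. Thus dimension $2k$ has the same exponent as dimension $2k-1$, which answers Q2. The additional tool is a signed cover by boxes, few of which are crossed by any one orthant. See Section~\ref{sec:even}.

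\smallskip
\noindent\textbf{3.} \emph{An Optimal Trade-off for \DOV.} We obtain worst-case query time $\Ot(n^\alpha)$ and update time $\Ot(n^{1-\alpha})$, together with a matching conditional lower bound. The case $\alpha=1/2$ answers Q3. Here the heavy/light division is applied twice, first to locate the edges of the union and then to find their endpoints. See Section~\ref{sec:volume}.

\smallskip
Related work is in Section~\ref{sec:related}, the results we rely on are in Section~\ref{sec:prelim}, and open questions are in Section~\ref{sec:conclusion}.

\section{Related Work}\label{sec:related}

\noindent\textbf{Dynamic geometric measures.} Chan's semi-online method~\cite{Cha03} preprocesses the objects that survive a phase and combines them with a small set of other objects by range searching. His fully dynamic method~\cite{Cha20} also sets aside the objects that meet many cells of a shallow cutting. Deleting any other object rebuilds every cell that it meets, and this cost leads to the exponent $2/3$. Our queries follow Chan's pattern, including the classification of vertices by how many of their faces come from the small set. We differ in how that set is chosen and how the remaining information is repaired.

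Y{\i}ld{\i}z, Hershberger and Suri~\cite{YHS11} maintain the number of points covered by a set of boxes in $\Ot(n^{1-1/d})$ time per update. Treating each point also as the box it dominates gives this bound for \DSC. It is the best earlier fully dynamic bound we know for $d\ge4$. The recursion in Section~\ref{sec:even} follows the partially rebuilt shallow cuttings of Agarwal and Matou\v{s}ek~\cite{AM95}.

\smallskip
\noindent\textbf{Heavy and light colors.} Frequency thresholds are a classical device. Chan, P\u{a}tra\c{s}cu and Roditty~\cite{CPR11}, for instance, combine degree thresholds with the canonical subsets of range searching for dynamic connectivity. We take the division of work between updates and queries, and the form of the trade-off, from Zhou et al.~\cite{ZBC26}, who do not consider geometric problems.

\smallskip
\noindent\textbf{Lower bounds.} The lower bounds in Table~\ref{tab:results} are due to Dallant and Iacono~\cite{DI22} and to Jin and Xu~\cite{JX22}. The 3SUM, APSP and Exact Triangle hypotheses, as well as some hinted variants of \OMv, were recently refuted~\cite{AV26}. We use none of these. To our knowledge, the two conjectures stated below remain open.

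\section{Preliminaries}\label{sec:prelim}

As in~\cite{DI22,JX22}, the model is the word RAM with $\Theta(\log n)$-bit words. Coordinates are nonnegative integers of $O(\log n)$ bits, the bound $n$ is given in advance, and $\Ot$ hides factors polylogarithmic in $n$. We write $[U]=\{0,\dots,U-1\}$. The \emph{lower orthant} of a point $h$ is $L(h)=\{x: x_i<h_i\text{ for all }i\}$.

Let $U=2^w$. The \emph{dyadic intervals} of $[U]$ are obtained by repeated halving. Any two are nested or disjoint, and each element of $[U]$ lies in $w+1$ of them. A \emph{dyadic box} is a product of dyadic intervals. Partitioning each side of a box into its maximal dyadic intervals partitions the box into $O(w^d)$ dyadic boxes, its \emph{canonical pieces}.

\begin{theorem}[Orthant decomposition~\cite{KRSV08}]\label{thm:krsv}
For fixed $d\ge2$, the union of $m$ lower orthants in $d$ dimensions can be partitioned into $O(m^{\lfloor d/2\rfloor})$ boxes in $O(m^{\lfloor d/2\rfloor}\log^{O(1)}m)$ time.
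\end{theorem}

Equal coordinates cause no difficulty here. Decreasing the corners by distinct infinitesimals does not change which integer points are covered.

\smallskip
\noindent\textbf{Data Structures.} Dictionaries are balanced search trees, and only nonempty records are stored. A \emph{range-sum structure} maintains weighted points in constant dimension and returns the total weight in a query box. Storing the weight of every nonempty dyadic box gives $\Ot(1)$ worst-case time per operation and $\Ot(1)$ space per point.

\smallskip
\noindent\textbf{Fine-grained Complexity Hypotheses.} These are needed only for the optimality claims.

\begin{conjecture}[\OMv~\cite{HKNS15}]
Given an $N\times N$ Boolean matrix, its Boolean products with $N$ vectors arriving online cannot be computed with error probability at most $1/3$ in total time $O(N^{3-\eps})$, for any $\eps>0$.
\end{conjecture}

\begin{theorem}[Rectangular \OMv~\cite{HKNS15}]\label{thm:rect}
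Assume the \OMv{} conjecture, fix $\gamma,\eps>0$, and let $n_1=\lfloor n_2^\gamma\rfloor$. No algorithm preprocesses an $n_1\times n_2$ Boolean matrix in polynomial time and then multiplies it by online vectors in $O((n_1n_2)^{1-\eps})$ amortized time per vector.
\end{theorem}

\begin{conjecture}[$\OuMv_k$~\cite{JX22}]
Fix $k\ge2$. We are given $T\subseteq[N]^k$ and then $N$ online queries, each asking whether a product of $k$ subsets of $[N]$ meets $T$. No algorithm takes total time $O(N^{k+1-\eps})$, for any $\eps>0$.
\end{conjecture}

The case $k=2$ is equivalent to the \OMv{} conjecture~\cite{HKNS15}.

\begin{theorem}[Jin and Xu~\cite{JX22}]\label{thm:jx}
Assume $\OuMv_k$ and let $\eps>0$. In dimension $2k-1$, neither \DSC{} nor the volume of a union of congruent cubes has a data structure with polynomial preprocessing and $O(n^{1-1/k-\eps})$ amortized update and query time.
\end{theorem}

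\section{\DSC: Heavy and Light Colors Settle Odd Dimensions}\label{sec:odd}

We first isolate the heavy/light mechanism, which both problems use, and then apply it to \DSC.

\subsection{Subscription Tables}

A \emph{subscription table} with integer threshold $\tau\ge1$ stores pairs (reader, color), called \emph{subscriptions}. The \emph{frequency} $f(c)$ of a color $c$ is the number of subscriptions to it. The color is \emph{heavy} if $f(c)>\tau$ and \emph{light} otherwise. Exactly $\min\{f(c),\tau\}$ subscriptions to $c$ are designated \emph{active}. When a color changes, we will repair only its active readers.

In~\cite{ZBC26}, a color is converted between two representations when it crosses the threshold, which takes $\Ot(\tau)$ time. In Section~\ref{sec:volume}, one update can change about $\tau$ frequencies, so we cannot afford conversions. Letting a heavy color keep $\tau$ active readers avoids them.

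\begin{lemma}\label{lem:table}
In a table with $N$ subscriptions, at most $N/\tau$ colors are heavy, and all subscriptions to light colors are active. A subscription can be added or removed in $\Ot(1)$ worst-case time, while maintaining the list of heavy colors and changing the status of at most one other subscription.
\end{lemma}
\begin{proof}
The first sentence follows from the definitions. For each color, store its active and inactive subscriptions separately. A new subscription becomes active if its color has fewer than $\tau$ active ones. When an active subscription is removed, activate one inactive subscription to the same color, if there is one.
\end{proof}

\subsection{The Data Structure}\label{sec:dsc-ds}

\begin{theorem}\label{thm:odd}
For fixed $d\ge2$ and any $\alpha\in[0,1]$, \DSC{} can be solved with worst-case query time $\Ot(n^{\alpha\lfloor d/2\rfloor})$, worst-case update time $\Ot(n^{1-\alpha})$, and $\Ot(n)$ construction time and space. For $d=2k-1$ and $\alpha=1/k$, both operation times are $\Ot(n^{1-1/k})$.
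\end{theorem}

\paragraph{Proof Overview.} Every dominance relation is certified by a dyadic box, which serves as a color. Each point keeps track of its active certificates. The remaining certificates are heavy, and a query discards the points they cover by range counting.

\paragraph{Maintained Information.} Suppose that the coordinates lie in $[U_0]$. Replace each coordinate $p_i$ by $dU_0p_i+\sum_jp_j$. If $p$ dominated $q$, every coordinate of $p$ now strictly exceeds that of $q$. If $p_i<q_i$ held before, it still holds. Hence $p$ dominated $q$ if and only if now $q\in L(p)$. Let $U=2^w$, with $w=O(\log n)$, exceed all possible new coordinates.

The colors are the dyadic boxes of $[U]^d$. A point $p\in P$ is a \emph{member} of each canonical piece of $L(p)$, and a color is \emph{occupied} if it has a member. Every $q\in P$ subscribes to the $(w+1)^d$ colors that contain it, in a table with $\tau=\lceil n^{1-\alpha}\rceil$. We maintain:
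\begin{enumerate}
\item the number of members of each occupied color;
\item for each $q\in P$, a counter of its active subscriptions to occupied colors;
\item the set $M$ of points whose counter is zero, in a range-sum structure with unit weights;
\item the multiset $H$ containing, for each occupied heavy color, the smallest lower orthant that contains this color.
\end{enumerate}
By Lemma~\ref{lem:table}, $|H|=\Ot(n^\alpha)$.

\begin{lemma}\label{lem:skyline}
The skyline of $P$ is $M\setminus\bigcup H$.
\end{lemma}
\begin{proof}
If $p$ is a member of $c$, then both $c$ and the smallest lower orthant containing $c$ lie in $L(p)$. Thus a skyline point lies in no occupied color and in no orthant of $H$. Conversely, if $q\in L(p)$ for some $p\in P$, then $q$ subscribes to a canonical piece $c$ of $L(p)$, which is occupied. If that subscription is active, then $q\notin M$. Otherwise $c$ is heavy, and $q\in\bigcup H$.
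\end{proof}

\paragraph{Update.} Inserting or deleting a point changes $\Ot(1)$ memberships and subscriptions. Each subscription change affects at most two counters. Each color that becomes or ceases to be occupied affects at most $\tau$ counters. Only the $\Ot(1)$ colors involved can gain or lose an orthant in $H$. This gives the following.

\begin{observation}\label{obs:changes}
An update takes $\Ot(\tau)$ time and causes $\Ot(\tau)$ changes to $M$ and $\Ot(1)$ changes to $H$.
\end{observation}

\paragraph{Query.} Partition $\bigcup H$ into boxes by Theorem~\ref{thm:krsv}, count the points of $M$ in each box, and subtract the total from $|M|$. This takes $\Ot(n^{\alpha\lfloor d/2\rfloor})$ time and is correct by Lemma~\ref{lem:skyline}.

\paragraph{Construction Time and Space.} There are $\Ot(n)$ memberships and subscriptions. We create all memberships first, so that each subscription then costs $\Ot(1)$ time. This proves Theorem~\ref{thm:odd}.\qed

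\section{Even Dimensions Do Not Raise the Exponent}\label{sec:even}

Throughout this section, $d=2k$ with $k\ge2$. Balancing the times in Theorem~\ref{thm:odd} gives only $\Ot(n^{1-1/(k+1)})$, because $\bigcup H$ may need about $|H|^k$ boxes. We improve this by keeping a representation of the union between queries.

\subsection{The Data Structure}

\begin{theorem}\label{thm:even}
For $d=2k\ge4$ and any $\eps>0$, \DSC{} can be solved with query time $O(1)$, amortized update time $O(n^{1-1/k+\eps})$, and $O(n^{1+\eps})$ construction time and space.
\end{theorem}

\paragraph{Proof Overview.} An orthant \emph{crosses} a box if it meets the box without containing it. A union of $r$ orthants has complexity $O(r^k)$, but its axis-parallel cross-sections have dimension $2k-1$ and complexity only $O(r^{k-1})$. We use this to split an instance into about $r^k$ boxes, of which any orthant crosses only about $r^{k-1}$. The boxes may overlap, and integer coefficients cancel the overcounting. We then recurse in every box.

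\paragraph{Splitting an Instance.} We begin on a small grid. Let $r\ge2$ be a power of two. The hidden constants in the size bounds of the next two lemmas depend only on $d$.

\begin{lemma}\label{lem:signed}
Let $s\ge1$, and let $Z\subseteq[r]^d$ be the complement of a union of at most $s$ lower orthants. There are integers $\mu(b)$, one for each dyadic box $b$ of $[r]^d$, such that:
\begin{enumerate}
\item $\sum_{b\ni y}\mu(b)=\mathbf 1_Z(y)$ for every $y\in[r]^d$;
\item if $\mu(b)\ne0$, then the lowest corner of $b$ lies in $Z$;
\item $O(s^k\log^dr)$ boxes have $\mu(b)\ne0$;
\item for each axis $i$ and each $j\in[r]$, only $O(s^{k-1}\log^dr)$ of these boxes contain $j$ in their $i$-th side.
\end{enumerate}
\end{lemma}
\begin{proof}
For a function $\varphi$ on $[r]$ and a dyadic interval $I$ with parent $I'$, put
\[
\widehat\varphi(I)=\varphi(\min I)-\varphi(\min I'),
\]
omitting the second term when $I=[r]$. Telescoping gives $\sum_{I\ni y}\widehat\varphi(I)=\varphi(y)$. For a function of several variables, apply this linear transform along every axis. Let $\mu$ be the transform of $\mathbf 1_Z$. Telescoping along each axis gives~(1).

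The value $\mu(b)$ is a signed sum of values of $\mathbf 1_Z$ at points that are coordinatewise at most the lowest corner of $b$. If that corner lies in a lower orthant, so do all these points. This gives~(2).

Suppose that $\varphi$ is the indicator of an interval $[a,a')$ and $\widehat\varphi(I)\ne0$. Then either $I=[r]$, or $\min I'<t\le\min I$ for some $t\in\{a,a'\}$. In the second case, $I$ is the right child of a dyadic interval containing $t$. There are thus $O(\log r)$ such intervals $I$, and the transform of the indicator of an $e$-dimensional box has $O(\log^er)$ nonzero values. By Theorem~\ref{thm:krsv} and linearity, the transform for the complement of at most $s$ lower orthants in $e\ge2$ dimensions has $O(s^{\lfloor e/2\rfloor}\log^er)$ nonzero values. Taking $e=d$ gives~(3).

For~(4), there are $\log_2r+1$ choices for a side $I$ containing $j$. With $I$ fixed, $\mu$ is the transform of the cross-section of $\mathbf 1_Z$ at $y_i=\min I$, minus that of the cross-section at $y_i=\min I'$ if $I$ has a parent. Apply the preceding bound with $e=2k-1$.
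\end{proof}

To obtain a cover that survives deletions, we use a second frequency threshold.

\begin{lemma}\label{lem:split}
There is $\Lambda=O(\log^{d+k}r)$ for which the following holds. Let $A$ be a multiset of $m\ge2$ lower orthants with corners in $[U]^d$. For constant $r$, we can compute in $O(m\log m)$ time a list of boxes $X$ with integer coefficients $\mu_X$ such that:
\begin{enumerate}
\item there are at most $\Lambda r^k$ boxes, and every point lies in at most $\Lambda$ of them;
\item every lower orthant, whether in $A$ or not, crosses at most $\Lambda r^{k-1}$ boxes;
\item every box meets at most $(d+2)m/r$ orthants of $A$;
\item if $A'$ is obtained from $A$ by any insertions and at most $m/r^{d+1}$ deletions, then $\sum_{X\ni x}\mu_X=1$ for all $x\in[U]^d\setminus\bigcup A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The grid.} On axis $i$, let $t_{i,0}=0$ and $t_{i,r}=U$. For $0<j<r$, let $t_{i,j}$ be the $\lceil jm/r\rceil$-th smallest $i$-th coordinate of a corner in $A$. At most $m/r$ corners have their $i$-th coordinate strictly between $t_{i,j}$ and $t_{i,j+1}$. The grid cell with index $y\in[r]^d$ is $\prod_i[t_{i,y_i},t_{i,y_i+1})$, which may be empty.

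The \emph{type} of $L(h)\in A$ is the index $g$ of the cell containing $h$. An orthant of type $g$ contains every cell whose index lies in $L(g)$. Call a type \emph{frequent} if more than $m/r^{d+1}$ orthants have it. Since there are $r^d$ types, at most $m/r$ orthants have an infrequent type.

\emph{The boxes.} Call an index $y$ \emph{deep} if more than $m/r$ orthants have a frequent type $g$ with $y\in L(g)$. For any nonempty set of deep indices, averaging over the orthants gives a frequent type $g$ such that $L(g)$ contains at least a $1/r$ fraction of the set. Greedy selection therefore covers all deep indices with at most $s=\lceil dr\ln r\rceil+1$ frequent types, because $r^d(1-1/r)^s<1$.

Let $Z$ be the set of indices outside all the selected $L(g)$, and apply Lemma~\ref{lem:signed}. For each $b$ with $\mu(b)\ne0$, output the union $X$ of the cells indexed by $b$, with $\mu_X=\mu(b)$. Once the corners are sorted and the types are counted, this takes constant time.

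\emph{The guarantees.} Claim~(1) follows from Lemma~\ref{lem:signed}(3) and the fact that an index lies in $(\log_2r+1)^d$ dyadic boxes. If $L(h)$ crosses $X$, then some $h_i$ lies in the $i$-th side of $X$. The index of the grid interval containing $h_i$ then lies in the $i$-th side of $b$, so Lemma~\ref{lem:signed}(4) gives~(2).

For~(3), let $y$ be the lowest corner of $b$. It lies in $Z$, so it is not deep. If $L(h)$ meets $X$, then $h_i>t_{i,y_i}$ for all $i$. At most $dm/r$ of these orthants also satisfy $h_i<t_{i,y_i+1}$ for some $i$. Each of the others has a type $g$ with $y\in L(g)$. Among them, at most $m/r$ have a frequent type and at most $m/r$ have an infrequent one.

For~(4), an orthant of every selected type survives in $A'$. Hence the cell of any $x\notin\bigcup A'$ has its index in $Z$, and Lemma~\ref{lem:signed}(1) applies.
\end{proof}

\paragraph{Maintained Information.} We maintain $M$ and $H$ as in Section~\ref{sec:dsc-ds}, with $\alpha=1/k$. Then $|H|\le B$ for a fixed bound $B=\Ot(n^{1/k})$. Put $\rho=r/(d+3)$, and choose the constant $r$ so large that $\rho\ge2$ and $\Lambda(d+3)^k\le\rho^\eps$. It follows that
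\begin{equation}\label{eq:branch}
\Lambda\le\rho^\eps,\qquad \Lambda r^{k-1}\le\rho^{k-1+\eps},\qquad \Lambda r^k\le\rho^{k+\eps}.
\end{equation}

We also maintain a tree. Each node $v$ stores a box $X_v$, a multiset $A_v$ of orthants, and
\[
\val(v)=\Bigl|(M\cap X_v)\setminus\bigcup A_v\Bigr|.
\]
The root has box $[U]^d$ and multiset $H$. Let $m_v$ be the size of $A_v$ when $v$ was last built.

If $m_v\le r^{d+1}$, then $v$ is a leaf, and $\val(v)$ is computed by $O(1)$ range sums on $M$. Otherwise, we apply Lemma~\ref{lem:split} to $A_v$. Each resulting box $X$ that meets $X_v$ gives a child $u$ with $X_u=X\cap X_v$ and coefficient $\mu_u=\mu_X$. The multiset $A_u$ consists of the orthants of $A_v$ that cross $X_u$, and a counter $z_u$ records how many orthants of $A_v$ contain $X_u$. The children are built recursively.

As long as $A_v$ has changed at most $m_v/r^{d+1}$ times since $v$ was built,
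\begin{equation}\label{eq:val}
\val(v)=\sum_{u\text{ child of }v,\ z_u=0}\mu_u\val(u).
\end{equation}
Indeed, the term of $u$ counts a point $x\in M\cap X_v$ exactly when $x\in X_u$ and $x\notin\bigcup A_v$. By Lemma~\ref{lem:split}(4), each uncovered point receives total coefficient one.

\paragraph{Update.} A change to $H$ starts at the root. On reaching a node $v$, it is applied to $A_v$. If $v$ is a leaf, or if $A_v$ has now changed more than $m_v/r^{d+1}$ times, we rebuild the subtree of $v$. Otherwise, we adjust the counters $z_u$, recurse into the children whose boxes the orthant crosses, and evaluate~\eqref{eq:val}. After a change to $M$, we recompute bottom-up the values of the nodes whose boxes contain the changed point.

By Lemma~\ref{lem:split}(3), a child $u$ of $v$ always satisfies
\[
|A_u|\le(d+2)m_v/r+m_v/r^{d+1}\le m_v/\rho.
\]
Thus both $|A_v|$ and $m_v$ are at most $B/\rho^t$ at depth $t$. Internal nodes have $m_v>\rho$, so the depth is at most $\log_\rho B$.

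Building a subtree on $m\ge1$ orthants creates at most $\rho^{t(k+\eps)}$ nodes at each relative depth $t\le\log_\rho m$, by~\eqref{eq:branch}. Each costs $\Ot(m/\rho^t)$ time, for a total of $\Ot(m^{k+\eps})$. An internal node $v$ triggers a rebuild only after $\Omega(m_v)$ changes, and it then holds $O(m_v)$ orthants. We charge $\Ot(m_v^{k-1+\eps})$ to each of these changes. A rebuild triggered at a leaf costs $\Ot(1)$.

An orthant that crosses $X\cap X_v$ also crosses $X$. By Lemma~\ref{lem:split}(2) and~\eqref{eq:branch}, a change to $H$ therefore reaches at most $\rho^{t(k-1+\eps)}$ nodes at depth $t$. Its amortized cost is
\[
\sum_{t\le\log_\rho B}\rho^{t(k-1+\eps)}\cdot\Ot\bigl((B/\rho^t)^{k-1+\eps}\bigr)=\Ot(B^{k-1+\eps}).
\]
A change to $M$ reaches at most $\Lambda^t\le\rho^{t\eps}$ nodes at depth $t$, so it costs $\Ot(B^\eps)$. By Observation~\ref{obs:changes}, one update to $P$ takes amortized time
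\[
\Ot\bigl(B^{k-1+\eps}+n^{1-1/k}B^\eps\bigr)=\Ot(n^{1-1/k+\eps/k})\subseteq O(n^{1-1/k+\eps}).
\]

\paragraph{Query.} Return the value of the root. It is the skyline count by Lemma~\ref{lem:skyline}.

\paragraph{Construction Time and Space.} The above bounds on the number and sizes of the nodes at each depth hold at all times. Construction time and space are therefore $\Ot(n+B^{k+\eps})\subseteq O(n^{1+\eps})$. This proves Theorem~\ref{thm:even}.\qed

\subsection{The Lower Bound}

\begin{corollary}
Let $d\ge3$ and $k=\lceil d/2\rceil$. Under $\OuMv_k$, the infimum of all $\beta$ for which \DSC{} admits polynomial preprocessing and $O(n^\beta)$ amortized time per operation is exactly $1-1/k$. For $d\in\{3,4\}$, the \OMv{} conjecture suffices.
\end{corollary}
\begin{proof}
Theorems~\ref{thm:odd} and~\ref{thm:even} give the upper bound. Theorem~\ref{thm:jx} gives the lower bound for $d=2k-1$, and appending a constant coordinate to every point extends it to $d=2k$.
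\end{proof}

\section{\DOV: An Optimal Trade-off}\label{sec:volume}

For \DSC, the objects being counted were the input points themselves. A volume depends on the edges and vertices of the union, and one update can move linearly many of them. Section~\ref{sec:dov-ds} handles this with two subscription tables, and Section~\ref{sec:dov-lb} shows that the resulting trade-off is conditionally optimal.

\subsection{The Data Structure}\label{sec:dov-ds}

\begin{theorem}\label{thm:dov}
For any $\alpha\in[0,1]$, \DOV{} can be solved with worst-case query time $\Ot(n^\alpha)$, worst-case update time $\Ot(n^{1-\alpha})$, and $\Ot(n)$ construction time and space.
\end{theorem}

\paragraph{Proof Overview.} A color will consist of orthants that span a common dyadic rectangle and point the same way along the third axis. Only its outermost member, the leader, matters over that rectangle. We show that $\Ot(n)$ pairs of colors account for all edges of the union. The first table keeps the positions of these edges up to date, and the second does the same for their endpoints. The stored information can be wrong, but only inside leaders of heavy colors. A query enlarges those few leaders slightly, which hides all errors, and then computes the volume as a signed sum over vertices.

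\paragraph{Colors and Seams.} Replace each coordinate $a$, of an orthant or a query box, by $3a+3$. Let $V=2^w$, with $w=O(\log n)$, exceed all possible new coordinates. We call the elements of $[V]^3$ \emph{cells}. An orthant becomes a product of three factors, each a \emph{prefix} $\{x:x<t\}$ or a \emph{suffix} $\{x:x\ge t\}$ of $[V]$, with \emph{threshold} $t$. The thresholds in $P$ are positive multiples of $3$. Each original unit cube becomes $27$ cells. Exactly one of them is \emph{central}, meaning that all its coordinates are $1$ modulo $3$.

We extend functions on $[V]^3$ by zero to negative coordinates. With $e_i$ the $i$-th unit vector, put $\Delta_i\varphi(v)=\varphi(v)-\varphi(v-e_i)$ and $\Delta=\Delta_1\Delta_2\Delta_3$. Then
\begin{equation}\label{eq:invert}
\varphi(x)=\sum_{v\le x}\Delta\varphi(v),
\end{equation}
where $\le$ is coordinatewise. Let $\psi(t)$ be the number of integers in $[t,V)$ that are $1$ modulo $3$, and let $\Psi(v)=\psi(v_1)\psi(v_2)\psi(v_3)$. Summing~\eqref{eq:invert} over the central cells gives
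\begin{equation}\label{eq:measure}
\sum_{x\text{ central}}\varphi(x)=\sum_{v\in[V]^3}\Delta\varphi(v)\Psi(v).
\end{equation}

The next definitions apply to any family $Q$ of orthants with positive thresholds. We allow the factor $[V]$, regarded as the prefix with threshold $V$. Write $F_Q$ for the indicator of the cells \emph{not} covered by $Q$.

A \emph{color} is a triple $c=(i,\sigma,R)$, where $i$ is an axis, $\sigma\in\{\text{prefix},\text{suffix}\}$, and $R$ is a dyadic rectangle in the other two axes. We write $R_j$ for its side along axis $j$. An orthant is a \emph{member} of $c$ if its $i$-th factor is of kind $\sigma$ and $R$ is a canonical piece of the product of its other two factors. Each orthant is a member of $O(w^2)$ colors, and a color with a member is \emph{occupied}. The \emph{leader} of an occupied color $c$ is a member whose $i$-th factor is largest under inclusion. We write $t(c)$ for the threshold of that factor.

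A \emph{line} parallel to axis $i$ is the set of cells obtained by fixing the other two coordinates. It \emph{sees} the $O(w^2)$ colors $(i,\sigma,R)$ whose rectangle $R$ contains these coordinates.

\begin{observation}\label{obs:line}
A cell of a line is covered by $Q$ if and only if it is covered by the leader of an occupied color that the line sees. The uncovered cells of the line form an interval, which can be computed from the leaders in $\Ot(1)$ time.
\end{observation}
\begin{proof}
An orthant that meets the line is a member of a color that the line sees. On this line, the leader of that color covers a prefix or suffix containing the one covered by the orthant.
\end{proof}

For $1\le a,b<V$, the \emph{seam} parallel to axis $3$ at $(a,b)$ consists of the four lines with fixed coordinates $(a-\xi,b-\eta)$, where $\xi,\eta\in\{0,1\}$. Such a line has \emph{sign} $(-1)^{\xi+\eta}$. Seams parallel to the other axes are defined in the same way. A seam is a possible position for an edge of the union.

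Let $c=(i,\sigma,R)$ be occupied, and let $\{i,j,l\}=\{1,2,3\}$. A color $c'=(j,\sigma',R')$ is a \emph{partner} of $c$ if
\[
R'_i\text{ contains }t(c)\text{ or }t(c)-1,\qquad\text{and}\qquad R'_l\supseteq R_l.
\]
Each condition leaves $O(w)$ dyadic intervals, so $c$ has $O(w^2)$ partners. If $c'$ is also occupied and $t(c),t(c')<V$, the pair $(c,c')$ \emph{generates} the seam parallel to axis $l$ with $i$-th coordinate $t(c)$ and $j$-th coordinate $t(c')$. In total, $Q$ generates $\Ot(|Q|)$ seams, and they can be listed in $\Ot(|Q|)$ time.

\begin{lemma}\label{lem:seam}
Let $v\in[V]^3$ satisfy $v_1,v_2\ge1$ and $\Delta_1\Delta_2F_Q(v)\ne0$. Then the seam parallel to axis $3$ at $(v_1,v_2)$ is generated by a pair of colors whose leaders each cover at least one of the cells $v$, $v-e_1$, $v-e_2$, $v-e_1-e_2$. The same holds with the axes permuted.
\end{lemma}
\begin{proof}
For some $u\in\{v,v-e_2\}$, exactly one of the cells $u$ and $u-e_1$ is covered. By Observation~\ref{obs:line}, it is covered by the leader of a color $c_1=(1,\sigma,R)$ seen by the line through these two cells. This leader misses the other cell, so $t(c_1)=v_1$. Moreover, $R_2$ contains $v_2$ or $v_2-1$, and $R_3$ contains $v_3$.

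Exchanging the first two axes gives a color $c_2=(2,\sigma',R')$ whose leader covers one of the four cells. It has $t(c_2)=v_2$, its side $R'_1$ contains $v_1$ or $v_1-1$, and $R'_3$ contains $v_3$. The dyadic intervals $R_3$ and $R'_3$ intersect, so they are nested. If $R_3\subseteq R'_3$, then $c_2$ is a partner of $c_1$. Otherwise, $c_1$ is a partner of $c_2$.
\end{proof}

\paragraph{Maintained Information.} We now take $Q=P$. The members of each occupied color are stored in order of their thresholds along the axis of the color. We keep two subscription tables, both with $\tau=\lceil n^{1-\alpha}\rceil$.

In the \emph{first table}, each occupied color subscribes to all its partners, whether occupied or not. A seam is \emph{stored} if some active subscription $(c,c')$ generates it. Each active subscription remembers its seam, if it has one, and each stored seam has a reference count.

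In the \emph{second table}, each of the four lines of each stored seam subscribes to all the colors it sees. A line that belongs to several seams is a separate reader for each. Its \emph{window} is the interval $[z_0,z_1)$ of positions on the line left uncovered by the leaders of the occupied colors to which it actively subscribes. The endpoints of a nonempty window are multiples of $3$ or equal to $V$.

The windows are recorded in four range-sum structures $W_0,\dots,W_3$. Consider a stored seam parallel to axis $3$ at $(a,b)$. Each of its lines with sign $s$ and nonempty window $[z_0,z_1)$ contributes:
\begin{enumerate}
\item to $W_3$, the point $(a,b,z_0,z_1)$ with weight $s\,\psi(a)\psi(b)$;
\item to $W_0$, the point $(a,b,z_0)$ with weight $s\,\Psi(a,b,z_0)$ and, if $z_1<V$, the point $(a,b,z_1)$ with weight $-s\,\Psi(a,b,z_1)$.
\end{enumerate}
Seams parallel to axes $1$ and $2$ contribute to $W_1$ and $W_2$ as in~(1). They do not contribute to $W_0$.

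Each table has $\Ot(n)$ subscriptions, and hence $\Ot(n^\alpha)$ heavy colors.

\paragraph{Update.} An insertion or deletion has three steps.

\emph{Step 1: update the leaders.} Update the member lists of the $O(w^2)$ colors of the orthant. Call these colors \emph{changed}.

\emph{Step 2: update the seams.} Each changed color cancels its own subscriptions in the first table and, if it is occupied, subscribes to its current partners. By Lemma~\ref{lem:table}, this adds, removes or activates $\Ot(1)$ subscriptions. For these, and for the $\Ot(\tau)$ active subscriptions to changed colors, update the generated seams and their reference counts. No other subscription is affected, so $\Ot(\tau)$ seams appear or disappear.

\emph{Step 3: update the windows.} In the second table, add or remove the subscriptions of the lines of those seams. These $\Ot(\tau)$ operations activate $\Ot(\tau)$ further subscriptions. Recompute the window of every line that is new, has a newly active subscription, or actively subscribes to a changed color. Update $W_0,\dots,W_3$ for these lines and for the removed ones. There are $\Ot(\tau)$ such lines, and each takes $\Ot(1)$ time.

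Step 3 does not affect the first table, so the update ends here. Its worst-case time is $\Ot(\tau)$.

\paragraph{Query.} The complement of the query box $X$ is a union of six halfspaces, which we call \emph{walls}. Each wall is an orthant with two factors equal to $[V]$. To \emph{inflate} an orthant, extend each of its factors other than $[V]$ by one position. For a wall or an orthant of $P$, the added positions are $0$ or $2$ modulo $3$, so no central cell is added. The new thresholds of the extended factors are not multiples of $3$.

Let $H$ consist of the inflated walls and the inflated leaders of the occupied colors that are heavy in either table. Then $|H|=\Ot(n^\alpha)$. Put $F=F_P$ and $G=F_H$. A central cell has $FG=1$ exactly when it lies in $X$ and is not covered by $P$. By~\eqref{eq:measure}, the uncovered volume of $X$, in the original units, is
\begin{equation}\label{eq:S}
S=\sum_{v\in[V]^3}\Delta(FG)(v)\Psi(v).
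\end{equation}
We compute $S$ and subtract it from the original volume of $X$.

Because of the walls, $G$ vanishes on cells with a zero coordinate. Together with the residues of the thresholds, this gives
\begin{equation}\label{eq:sep}
\Delta_iF(v)=0\ \text{ if }3\nmid v_i,\qquad\qquad \Delta_iG(v)=0\ \text{ if }3\mid v_i.
\end{equation}

For a stored seam parallel to axis $3$ at $(a,b)$, let $\kappa(a,b,z)$ be the sum of the signs of its lines whose windows contain $z$. Let $\kappa(a,b,z)=0$ if no such seam is stored. The total weight of $W_0$ at a point $v$ is then $\Delta_3\kappa(v)\Psi(v)$. The next lemma says that the stored information is correct outside $\bigcup H$.

\begin{lemma}\label{lem:correct}
If $3\mid v_1$ and $3\mid v_2$, then $\Delta_1\Delta_2(FG)(v)=\kappa(v)G(v)$. The analogous statements hold for the other axes.
\end{lemma}
\begin{proof}
By~\eqref{eq:sep}, $G$ is constant on the four cells $v$, $v-e_1$, $v-e_2$, $v-e_1-e_2$. If it is zero there, both sides vanish. Otherwise, $v_1,v_2\ge1$, and no leader of a heavy color covers any of the four cells. We must show that $\Delta_1\Delta_2F(v)=\kappa(v)$.

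Suppose that the seam at $(v_1,v_2)$ is stored. By Observation~\ref{obs:line}, one of the four cells is covered by $P$ exactly when it is covered by the leader of a color that its line sees. Such a color must be light in the second table, so the subscription to it is active. Thus $F=1$ at the cell exactly when $v_3$ lies in the window of its line. Summing with signs gives the claim.

Suppose that the seam is not stored, so that $\kappa(v)=0$. If $\Delta_1\Delta_2F(v)\ne0$, Lemma~\ref{lem:seam} gives a pair $(c,c')$ generating the seam, where the leader of $c'$ covers one of the four cells. Then $c'$ is light in the first table, and the subscription $(c,c')$ is active. The seam would be stored, a contradiction.
\end{proof}

The query has four steps. The last three split~\eqref{eq:S} according to how many coordinates of $v$ are multiples of $3$.

\emph{Step 1: list the nonzero values of $\Delta G$.} Compute from scratch the colors, leaders and generated seams of the family $H$. If $\Delta G(u)\ne0$, then $u_1,u_2\ge1$, and $\Delta_1\Delta_2G$ is nonzero at $u$ or at $u-e_3$. By Lemma~\ref{lem:seam}, $H$ generates the seam parallel to axis $3$ at $(u_1,u_2)$.

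On each of the four lines of such a seam, Observation~\ref{obs:line} gives the half-open interval where $G=1$. Along the seam, $\Delta G$ can be nonzero only at the at most eight endpoints of these intervals, and the intervals determine its values there. We thus list all $\Ot(|H|)$ nonzero values of $\Delta G$ in $\Ot(|H|)$ time.

\emph{Step 2: three multiples of $3$.} For these $v$, Lemma~\ref{lem:correct} and~\eqref{eq:sep} give $\Delta(FG)(v)=\Delta_3\kappa(v)\,G(v)$. At all other $v$, we have $\Delta_3\kappa(v)=0$. Applying~\eqref{eq:invert} to $G$, the contribution to $S$ is
\[
\sum_v\Delta_3\kappa(v)\Psi(v)G(v)=\sum_u\Delta G(u)\sum_{v\ge u}\Delta_3\kappa(v)\Psi(v).
\]
For each $u$ listed in Step 1, the inner sum is one query to $W_0$.

\emph{Step 3: exactly two multiples of $3$.} Consider the $v$ with $3\mid v_1$, $3\mid v_2$ and $3\nmid v_3$. Here $\kappa(v)=\kappa(v-e_3)$, so Lemma~\ref{lem:correct} gives $\Delta(FG)(v)=\kappa(v)\,\Delta_3G(v)$. This product vanishes at all other $v$, by~\eqref{eq:sep} and because the coordinates of stored seams are multiples of $3$. Since $\Delta_3G(a,b,z)=\sum_{u_1\le a,\,u_2\le b}\Delta G(u_1,u_2,z)$, the contribution to $S$ is
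\[
\sum_u\Delta G(u)\,\psi(u_3)\sum_{a\ge u_1,\ b\ge u_2}\kappa(a,b,u_3)\psi(a)\psi(b).
\]
The inner sum is the weight in $W_3$ of the box given by $a\ge u_1$, $b\ge u_2$ and $z_0\le u_3<z_1$. The other two choices of axis use $W_1$ and $W_2$ in the same way.

\emph{Step 4: at most one multiple of $3$.} Suppose, by symmetry, that $3\nmid v_1$ and $3\nmid v_2$. By~\eqref{eq:sep}, we have $\Delta_1\Delta_2(FG)=F\cdot\Delta_1\Delta_2G$ at both $v$ and $v-e_3$. So if $\Delta(FG)(v)\ne0$, Lemma~\ref{lem:seam} shows that $H$ generates the seam parallel to axis $3$ at $(v_1,v_2)$.

We therefore scan the seams generated by $H$, in all three directions. On each of their lines, we find the interval where $FG=1$ by applying Observation~\ref{obs:line} to $P$ and to $H$. This uses the current leaders of all colors the line sees, and no subscriptions. As in Step 1, the intervals give all nonzero values of $\Delta(FG)$ along the seam. We keep the points with at most one coordinate divisible by $3$, remove duplicates, and add their terms to $S$.

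Every term of~\eqref{eq:S} is counted exactly once, and each step takes $\Ot(|H|)=\Ot(n^\alpha)$ time.

\paragraph{Construction Time and Space.} We build the member lists, the first table, the second table and the range-sum structures, in this order. There are $\Ot(|P|)$ records, each created in $\Ot(1)$ time, and all numbers have $O(\log n)$ bits. This proves Theorem~\ref{thm:dov}.\qed

\begin{corollary}\label{cor:cubes}
In three dimensions, the hypervolume indicator of at most $n$ points, and the volume of a union of at most $n$ congruent cubes, can be maintained under insertions and deletions in $\Ot(\sqrt n)$ worst-case time per update and $\Ot(n)$ space.
\end{corollary}
\begin{proof}
Take $\alpha=1/2$. The hypervolume indicator is the volume of the union of the boxes $\prod_i[0,p_i]$. Store the orthants $\prod_i(-\infty,p_i]$, and after each update query a box that extends from the origin past all the points.

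For cubes of side $\ell$, tile space by cubes of side $\ell$. An input cube overlaps at most eight tiles in positive volume, and inside each of them it coincides with an orthant. Keep a \DOV{} structure with $\tau=\lceil\sqrt n\rceil$ for every tile that is overlapped, and maintain the sum of the covered volumes of these tiles. An update causes at most eight \DOV{} updates and eight queries. Each structure takes space near-linear in its own number of orthants, so the total space is $\Ot(n)$.
\end{proof}

\subsection{The Lower Bound}\label{sec:dov-lb}

Theorem~\ref{thm:jx} with $k=2$ already rules out a polynomial improvement for congruent cubes. We now cover the whole trade-off for \DOV. The reduction is a variant of the matrix encodings in~\cite{DI22,JX22}, with nested rows and a choice of parameters as in~\cite{ZBC26}.

\begin{theorem}
Let $\alpha\in(0,1)$, and let $\eps_Q,\eps_U\ge0$ be not both zero. Under the \OMv{} conjecture, no \DOV{} data structure has polynomial preprocessing, query time $\Ot(n^{\alpha-\eps_Q})$ and update time $\Ot(n^{1-\alpha-\eps_U})$.
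\end{theorem}
\begin{proof}
Choose $\beta\in(0,1)$ with $\alpha-\eps_Q<\beta<\alpha+\eps_U$. Let $T$ be an $n_1\times n_2$ Boolean matrix with $n_1=\lfloor n_2^{1/\beta-1}\rfloor$. All orthants below extend to $-\infty$ along every axis.

\emph{Construction.} For $1\le i\le n_1+1$ and $1\le j\le n_2$, put $a_{ij}=\sum_{i'=i}^{n_1}T_{i'j}$, and store the orthant with corner
\[
\bigl((j-1)n_1+a_{ij},\ n_2-j+1,\ i\bigr).
\]

\emph{Processing a vector $x$.} For every $j$ with $x_j=0$, insert the orthant with corner $(jn_1,\,n_2-j+1,\,n_1+1)$. For each $i$, query the covered volume $C_i$ of $[0,n_1n_2]\times[0,n_2]\times[i-1,i]$. Then delete the inserted orthants.

Within the $i$-th query box, consider the strip whose second coordinate lies in $(n_2-j,\,n_2-j+1)$. Only orthants of columns $j'\le j$ meet it, and those with $j'<j$ have first coordinate at most $(j-1)n_1$. As $a_{ij}$ is nonincreasing in $i$, the covered volume of the strip is $(j-1)n_1+a_{ij}$ if $x_j=1$, and $jn_1$ otherwise. Hence $C_i-C_{i+1}=\sum_jT_{ij}x_j$ for $i\le n_1$, which determines the Boolean product $Tx$.

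\emph{Running time.} We have $n=\Theta(n_1n_2)$, so $n_1=\Theta(n^{1-\beta})$ and $n_2=\Theta(n^\beta)$. A vector needs $O(n_1)$ queries and $O(n_2)$ updates. These take time
\[
\Ot\bigl(n^{1-\beta+\alpha-\eps_Q}+n^{1+\beta-\alpha-\eps_U}\bigr).
\]
Both exponents are below $1$ by the choice of $\beta$, contradicting Theorem~\ref{thm:rect}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under $\OuMv_k$ and \OMv, we have determined the exponent of fully dynamic skyline counting in every fixed dimension $d\ge3$, and that of the hypervolume and the union of congruent cubes in three dimensions. In each case, unannounced deletions do not raise the exponent. Several questions remain. Our bound for even dimensions is amortized and loses a factor $n^\eps$, and a worst-case bound with polylogarithmic overhead may be possible. Our volume structure does not handle cubes of different sizes or dimensions above three. Finally, the data structures carry several logarithmic factors, and we have not evaluated them experimentally.

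\section*{AI Usage Declaration}
The results and text of this paper were produced by Claude, an AI model developed by Anthropic.

\end{document}
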